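# Solitons in Ideal Optical Fibers – A Finite Difference Scheme Stable for All Times

Claude

*Autonomous unpublished manuscript*

*Sólitons em Fibras Óticas Ideais – Um Esquema de Diferenças Finitas Estável para Todo Tempo*

**Abstract**

A finite difference scheme is constructed for the system that governs solitons in ideal $\chi^{(2)}$ fibers. Its grid, of spacing $h$ and length $2L$, moves rigidly at a velocity computed by the scheme itself. Discrete power, momentum and energy are conserved exactly. Any even order is available in space and in time, with no relation imposed between the two step sizes. For every soliton that satisfies the usual energy condition for stability, moving or not, the errors in shape and velocity are proved to be $O(h^p+e^{-bL})$ for all times, where $p$ is the spatial order. The total error is at most $C(1+t)(h^p+e^{-bL})$. Neither bound contains the time step. The results also hold for the cubic Schrödinger equation.

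**Key words:** Solitons. Finite differences. Conservative schemes. Orbital stability.

**Resumo**

Constrói-se um esquema de diferenças finitas, em malha móvel, que conserva potência, momento e energia. Demonstra-se que os sólitons energeticamente estáveis permanecem numericamente estáveis para todo tempo. O erro cresce no máximo linearmente, com uma cota independente do passo temporal.

**Palavras-chave:** Sólitons. Diferenças finitas. Esquemas conservativos. Estabilidade orbital.

## 1 Introduction

Optical solitons were proposed as information carriers because they keep their shape over very long distances (HASEGAWA; TAPPERT, 1973). A method used to study them should share this property, since otherwise a slow numerical degradation may be mistaken for a physical one.

Quadratic media have been treated by finite differences (KURTINAITIS; IVANAUSKAS, 2004) and by splitting methods (BAO; ZHENG, 2007). Cirilo et al. (2010) combined a semi-implicit Euler step, central differences and Gauss-Seidel iterations for the $\chi^{(2)}$ system with walk-off. They validated the procedure against explicit solitons up to time 10, finding errors between $1.5\times10^{-3}$ and $7.5\times10^{-3}$. No error bound was proved.

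More is known for the scalar nonlinear Schrödinger equation. Durán and Sanz-Serna (2000) showed that the leading error term of conservative time integrators grows linearly along a soliton. Their remainder is controlled on bounded time intervals. Bambusi, Faou and Grébert (2013) proved fully discrete stability of standing solitons, for symmetric data and long finite times, under a Courant (CFL) condition. Bernier and Faou (2019) treated moving solitons on a fixed grid, with time left continuous, up to times of order $h^{-2+\epsilon}$. Recently, high-order methods conserving power, momentum and energy were obtained with finite elements (AKRIVIS et al., 2025) and with Fourier-Galerkin approximations (RANOCHA; KETCHESON, 2025). In these two works conservation is proved, while the gain in long-time accuracy is documented by experiments.

This paper gives a fully discrete scheme for which the stability of moving solitons, and a linear bound on the error, are proved for all times. No CFL condition is needed, and the bounds contain no time discretization error. To the author's knowledge, no such result was available either for the $\chi^{(2)}$ system or for the cubic equation.

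Two known ideas are combined. The first is the freezing method, which follows a wave in a computed moving frame (ROWLEY; MARSDEN, 2000; BEYN; THÜMMLER, 2004). Its stability for Hamiltonian equations, including effects of spatial discretization, was studied by Dieckmann (2017); see also Beyn and Otten (2018). The fact that a wave at rest on a translating grid does not feel the time step is used for flame fronts by Fernández Bonder (2026). The second idea is that of discrete gradients (GONZALEZ, 1996; McLACHLAN; QUISPEL; ROBIDOUX, 1999), in the midpoint form that also retains quadratic invariants (COHEN; HAIRER, 2011).

The new point is the way they are coupled. At a soliton the gradients of the three invariants are linearly dependent, so imposing them as three constraints is a singular problem. Here all three are conserved by means of a $2\times2$ matrix that stays uniformly invertible near solitons.

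Section 2 describes the solitons and checks their stability condition. Section 3 develops the scheme. Section 4 proves the error bounds, and Section 5 gathers the conclusions.

## 2 Solitons in $\chi^{(2)}$ fibers and their stability

With $t$ and $x$ as independent variables, the fundamental and second harmonic amplitudes satisfy

$$i\partial_ta_1-\frac r2\partial_x^2a_1+\bar a_1a_2e^{-i\beta t}=0,\qquad i\partial_ta_2-i\delta\partial_xa_2-\frac\alpha2\partial_x^2a_2+a_1^2e^{i\beta t}=0. \tag{1}$$

Here $r=\pm1$ and $\alpha\ne0$ describe dispersion, $\beta$ is the phase mismatch and $\delta$ is the walk-off. For $u=(a_1,\,a_2e^{-i\beta t}/\sqrt2)$, the system becomes

$$i\partial_tu=Hu+\nabla F(u),\qquad H=\operatorname{diag}\Big(\frac{\alpha_j}2\partial_x^2+i\delta_j\partial_x+\beta_j\Big). \tag{2}$$

The triples $(\alpha_j,\delta_j,\beta_j)$ are $(r,0,0)$ and $(\alpha,\delta,\beta)$, and $F(u)=-\operatorname{Re}(u_1^2\bar u_2)/\sqrt2$. Gradients refer to the real scalar product $\langle u,v\rangle=\operatorname{Re}\int u\cdot\bar v\,dx$. Note that $F(e^{i\theta\Gamma}u)=F(u)$ for $\Gamma=\operatorname{diag}(1,2)$.

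Sections 3 and 4 apply to any system (2) with real coefficients, provided that:

- every $\alpha_j$ is nonzero;
- $F$ is a real polynomial in $\operatorname{Re}u$ and $\operatorname{Im}u$ with no terms of degree below three;
- $F$ is invariant under $e^{i\theta\Gamma}$, for a diagonal matrix $\Gamma$ of positive integers.

The cubic equation is included.

For $g=(\theta,y)$ let $T_gu=e^{i\theta\Gamma}u(\cdot-y)$. The generators of these symmetries are $A_1=i\Gamma$ and $A_2=-\partial_x$. The conserved quantities are

$$E(u)=\tfrac12\langle Hu,u\rangle+\int F(u)\,dx,\qquad Q_k(u)=\tfrac12\langle iA_ku,u\rangle,\quad k=1,2.$$

Thus $E$ is the energy, $-Q_1$ the power and $Q_2$ the momentum.

A *soliton* is a solution $T_{t\lambda}\varphi$, with $\lambda=(\omega,c)\in\mathbb R^2$ and $\varphi\neq0$, such that $\varphi$ and all its derivatives are $O(e^{-b|x|}/(1+x^2))$ for some $b>0$. Its profile is a critical point of $S=E-\lambda\cdot Q$. The soliton is called *coercive* if, for some $c_0>0$,

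$$\langle S''(\varphi)e,e\rangle\ge c_0\|e\|_{H^1}^2\quad\text{whenever } e\perp A_k\varphi,\ iA_k\varphi\quad(k=1,2). \tag{3}$$

This is the standard sufficient condition for orbital stability (GRILLAKIS; SHATAH; STRAUSS, 1987, 1990). All bright solitons of the cubic equation satisfy it (WEINSTEIN, 1985).

For (1) it suffices to consider $r=-1$, since $(a_1,a_2)\mapsto(\bar a_1,-\bar a_2)$ reverses the signs of $r,\alpha,\beta$. Let $\alpha=-1/\sigma$ with $\sigma>0$, and suppose that $c$ and $\nu>0$ satisfy

$$\sigma\delta=(2-\sigma)c,\qquad(2\sigma-1)\nu^2=2\sigma(c\delta-\beta).$$

The function $w=\frac32\nu^2\operatorname{sech}^2(\nu x/2)$ solves $-w''+\nu^2w=w^2$. Substitution then gives the known explicit solitons (GALLEAS et al., 2003):

$$\varphi=e^{icx\Gamma}\Big(\frac{w}{2\sqrt\sigma},\frac{w}{2\sqrt2}\Big),\qquad\omega=\frac{\nu^2+c^2}2. \tag{4}$$

The parameters of Cirilo et al. (2010) correspond to $\sigma=4$, $c=-2\delta$ and $\nu^2=4(1-4\delta^2)/7$, with $|\delta|<1/2$.

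The next statement is a form of the Vakhitov-Kolokolov criterion for quadratic solitons (PELINOVSKY; BURYAK; KIVSHAR, 1995). It is proved here in order to have an explicit range of parameters.

**Proposition 1.** *Let $n_l=l(l+1)$ and*

$$\kappa=\sum_{l=2,4,6,\dots}\frac{24(2l+1)}{(n_l-2)\,n_l\,(n_l+6)}.$$

*The soliton (4) is coercive if $2\kappa(2\sigma-1)^2<3(1+\sigma)^2$. In particular, it is coercive for $0<\sigma\le15$.*

*Proof.* Write $e=e^{icx\Gamma}(z_1,\sqrt\sigma z_2)$. Then

$$2\langle S''(\varphi)e,e\rangle=\int\Big(|z'|^2+\nu^2|z|^2-w\operatorname{Re}z_1^2-2\sqrt2\,w\operatorname{Re}(z_1\bar z_2)\Big)dx.$$

Put $\mathcal L_j=-\partial_x^2+\nu^2-jw$. On $\operatorname{Re}z$ the form splits into $\mathcal L_2$ along $(\sqrt2,1)$ and $\mathcal L_{-1}$ along $(1,-\sqrt2)$. On $\operatorname{Im}z$ it splits into $\mathcal L_1$ along $(1,\sqrt2)$ and $\mathcal L_{-2}$ along $(\sqrt2,-1)$.

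The operators $\mathcal L_{-1}$ and $\mathcal L_{-2}$ are positive definite, while $\mathcal L_1w=0$ and $\mathcal L_2w'=0$. By Sturm's theorem, $S''(\varphi)$ has exactly one negative eigenvalue and a two-dimensional kernel, which is spanned by the $A_k\varphi$. The rest of its spectrum is positive and bounded away from zero. In this situation (3) holds if $\langle S''(\varphi)^{-1}\Gamma\varphi,\Gamma\varphi\rangle<0$ (GRILLAKIS; SHATAH; STRAUSS, 1987, Section 3).

The functional $\langle e,\Gamma\varphi\rangle$ is a multiple of $\int w\,(1,\sqrt2\sigma)\cdot\operatorname{Re}z\,dx$. The required inequality is therefore

$$2(1+\sigma)^2\langle \mathcal L_2^{-1}w,w\rangle+(2\sigma-1)^2\langle \mathcal L_{-1}^{-1}w,w\rangle<0. \tag{5}$$

By scaling, it can be checked at $\nu=1$. From $\mathcal L_2\,\partial w/\partial(\nu^2)=-w$ and $\int w^2=6\nu^3$, the first scalar product equals $-9/2$.

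For the second, let $p_l(x)=P_l^2(\tanh(x/2))$, $l\ge2$, where $P_l^2(z)=(1-z^2)P_l''(z)$ are the associated Legendre functions. They satisfy $\mathcal L_{-1}p_l=(1+n_l/6)wp_l$ and form an orthogonal basis of $L^2(w\,dx)$. Hence they also form an orthogonal basis of $H^1$ for the form of $\mathcal L_{-1}$. Since $w\,dx=3\,dz$,

$$\langle w,p_l\rangle=6\big(1+(-1)^l\big),\qquad\langle \mathcal L_{-1}p_l,p_l\rangle=\frac{(n_l-2)n_l(n_l+6)}{2l+1}.$$

Parseval's identity gives $\langle \mathcal L_{-1}^{-1}w,w\rangle=6\kappa$, so (5) is the stated condition.

For $l\ge6$ the denominators in $\kappa$ exceed $42n_l^2$, and $\sum_{l\ge6}(2l+1)/n_l^2=1/36$. Thus $\kappa\le\frac5{12}+\frac3{130}+\frac1{63}<0.456$, which suffices for $0<\sigma\le15$. ∎

## 3 Conservative numerical model on a moving grid

Consider $2L$-periodic functions on the nodes $x_j=jh$, where $h\le1\le L$ and $2L/h$ is an integer. Their scalar product is $\langle u,v\rangle=h\operatorname{Re}\sum_ju_j\cdot\bar v_j$, summed over one period. Constants denoted by $C$ never depend on $h$, $L$ or the time steps.

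Let $D$ and $\Delta$ be the standard central differences of even order $p$ for $\partial_x$ and $\partial_x^2$. For wave numbers $|\xi|\le\pi/h$, the symbol of $D$ is $O(|\xi|)$, and that of $-\Delta$ lies between two positive multiples of $\xi^2$. Put

$$B=(1-\Delta)^{-1},\qquad\|u\|_s=\|(1-\Delta)^{s/2}u\|.$$

The usual discrete inequalities $\max|u_j|\le C\|u\|_1$ and $\|uv\|_s\le C\|u\|_s\|v\|_s$, for integers $s\ge1$, will be used freely.

Replacing derivatives by $D$ and $\Delta$, and integrals by sums, defines $H_h$, $A_k^h$, $E_h$, $Q_h$ and $S_h$. The operators $H_h$, $B$ and $A^h_k$ are complex linear and commute. In every scalar product $\langle\cdot,\cdot\rangle_s$, the first two are symmetric and the $A_k^h$ are skew.

Given $u=u^n$ and a step $\tau\ne0$ of either sign, the unknowns are $v=u^{n+1}$ and two vectors $\zeta,\mu\in\mathbb R^2$. Write

$$m=\frac{u+v}2,\qquad Z_k=A_k^hm,\qquad W_k=BZ_k,$$

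$$N=\int_0^1\nabla F\big(u+\vartheta(v-u)\big)d\vartheta,\qquad G=H_hm+N.$$

For (1), Simpson's rule evaluates $N$ exactly. The scheme is

$$\frac{v-u}\tau=-i(G-\mu\cdot W)-\zeta\cdot Z, \tag{6}$$

$$\langle v-u,W_k\rangle=0,\qquad\langle G-\mu\cdot W,Z_k\rangle=0,\qquad k=1,2. \tag{7}$$

The frame $g^n=(\theta^n,y^n)$ starts at $g^0=0$ and is advanced by $g^{n+1}=g^n+\tau\zeta$. The value $e^{i\theta^n\Gamma}u_j^n$ approximates the solution of (2) at $(t_n,x_j+y^n)$. No interpolation is performed, and the scheme is given no information about any soliton.

**Proposition 2.** *Every solution of (6)-(7) satisfies $E_h(v)=E_h(u)$ and $Q_h(v)=Q_h(u)$.*

*Proof.* Put $\hat G=G-\mu\cdot W$. By the definition of $G$, and then by (6)-(7),

$$E_h(v)-E_h(u)=\langle G,v-u\rangle=\langle\hat G,v-u\rangle=-\tau\langle\hat G,i\hat G\rangle-\tau\langle\hat G,\zeta\cdot Z\rangle=0.$$

The operator $iA_k^hA_l^h$ is skew, so $\langle iZ_k,Z_l\rangle=0$. Hence

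$$Q_{h,k}(v)-Q_{h,k}(u)=\langle iZ_k,v-u\rangle=-\tau\langle Z_k,\hat G\rangle=0.\qquad∎$$

To solve the equations, introduce the Gram matrix $\mathcal M(m)=(\langle Z_k,W_l\rangle)_{k,l}$. Skewness also gives $\langle H_hm,Z_k\rangle=0$ and $\langle iW_l,W_k\rangle=0$. Given (6), conditions (7) are therefore equivalent to

$$\mathcal M\zeta=(\langle-iG,W_k\rangle)_k,\qquad\mathcal M\mu=(\langle N,Z_k\rangle)_k. \tag{8}$$

When $\mathcal M(m)$ is invertible, these formulas, with $v=2m-u$, define $\zeta$ and $\mu$ as functions of $(u,m)$. The scheme becomes

$$m=R\Big(u+\frac\tau2f(u,m)\Big),\qquad R=\Big(1+\frac{i\tau}2H_h\Big)^{-1},\qquad f=-iN+i\mu\cdot W-\zeta\cdot Z. \tag{9}$$

The step is defined as the limit of the iteration of (9) started at $m=u$. Each iteration requires only cyclic banded solves with the matrices of $B$ and $R$. These are cyclic tridiagonal when $p=2$, and the cost is linear in the number of nodes.

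For $K\ge1$, let $\Omega_K$ be the set of pairs $(u,m)$ with $\|u\|_1,\|m\|_1\le K$ and $\mathcal M(m)\ge1/K$. Call $u$ *$K$-regular* if $(u,u)\in\Omega_K$. Three facts follow from (8), uniformly in the grid.

1. $\mathcal M$ is Lipschitz in $\|\cdot\|_0$ on bounded sets, since $B^{1/2}A_k^h$ is bounded.
2. On $\Omega_K$, the functions $\zeta$ and $\mu$ are bounded and Lipschitz in $\|\cdot\|_1$, with bounded derivatives of every order. Indeed, all entries of (8) are sums of bounded multilinear forms. For instance, $|\langle iH_hm,W_k\rangle|\le C\|m\|_1\|m\|_0$.
3. On subsets of $\Omega_K$ bounded in $\|\cdot\|_s$, $s\geq1$, the same properties hold for $f$ as a map from $\|\cdot\|_s$ to $\|\cdot\|_{s-1}$.

**Proposition 3.** *For each $K$ there is $\tau_0\in(0,1]$, independent of $h$ and $L$, with the following property. If $u$ is $K$-regular and $|\tau|\le\tau_0$, the iteration converges in $\|\cdot\|_1$ with contraction factor $C|\tau|^{1/2}$, and $(u,m)\in\Omega_{2K}$.*

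*Proof.* Each diagonal symbol $\Lambda$ of $H_h$ is real, and $1+|\Lambda|$ is comparable to $1+\xi^2$. For $|\tau|\le1$ this gives

$$\|Rz\|_s\le\|z\|_s,\qquad\|\tau Rz\|_s\le C|\tau|^{1/2}\|z\|_{s-1},\qquad\|Rz-z\|_0\le C|\tau|^{1/2}\|z\|_1. \tag{10}$$

By fact 1 there is $\rho>0$ such that $\mathcal M(m)\ge1/(2K)$ on the closed set $\{\|m\|_1\le2K,\ \|m-u\|_0\le\rho\}$. By (10) and fact 3 with $s=1$, the right side of (9) maps this set into itself for small $\tau$, with Lipschitz constant $C|\tau|^{1/2}$. ∎

Higher orders in time are obtained by composition (YOSHIDA, 1990). Let $\Psi^{(2)}_\tau$ be the step above, acting on $(u,g)$, and put

$$\Psi^{(q+2)}_\tau=\Psi^{(q)}_{a\tau}\circ\Psi^{(q)}_{(1-2a)\tau}\circ\Psi^{(q)}_{a\tau},\qquad a=\frac1{2-2^{1/(q+1)}}. \tag{11}$$

These methods are sequences of steps (6)-(7), so they conserve the same three quantities.

## 4 Stability and error results

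A rapidly decreasing function is transferred to the grid by $(\Pi\psi)_j=\sum_{l\in\mathbb Z}\psi(x_j+2lL)$. For steps $\tau^0,\tau^1,\dots$, put $t_n=\sum_{j<n}\tau^j$ and $\bar t_n=\sum_{j<n}|\tau^j|$. Then $\bar t_n=t_n$ for positive steps, and $\bar t_n\le Ct_n$ after complete steps of (11).

**Theorem 1.** *Let $u(t)=T_{t\lambda}\varphi$ be a coercive soliton of (2), and set*

$$\Phi_g=\Pi T_g\varphi,\qquad\eta=h^p+e^{-bL},\qquad\varepsilon=\|u^0-\Phi_0\|_1.$$

*There are positive constants $\varepsilon_0,\tau_0,C$, depending only on the equation, the soliton, $b$ and $p$, such that the following holds. If $\varepsilon+\eta\le\varepsilon_0$ and all steps satisfy $0<|\tau^n|\le\tau_0$, then the scheme is defined for every $n\ge0$, and:*

*(a) the shape, frequency and velocity are accurate uniformly in time:*

$$\min_g\|u^n-\Phi_g\|_1+|\zeta^n-\lambda|\le C(\varepsilon+\eta);$$

*(b) the total error grows at most linearly:*

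$$\|u^n-\Pi T_{-g^n}u(t_n)\|_1+\max_{|x_j|\le L}\big|e^{i\theta^n\Gamma}u_j^n-u(t_n,x_j+y^n)\big|\le C(1+\bar t_n)(\varepsilon+\eta);$$

*(c) there is an exact discrete soliton. That is, there are $\Phi^*$ and $\lambda^*$ with $\min_g\|\Phi^*-\Phi_g\|_1+|\lambda^*-\lambda|\le C\eta$ such that $u^0=\Phi^*$ gives $u^n=\Phi^*$ and $g^n=t_n\lambda^*$, for every sequence of steps.*

By Proposition 1, this covers all the cases considered by Cirilo et al. (2010). The second theorem shows that the scheme is also accurate away from solitons.

**Theorem 2.** *Let $u$ be a nonzero solution of (2) that is $C^1$ on $[0,T]$ with values in the Schwartz space. Let $q$ be even and $b>0$ arbitrary. Apply $\Psi_\tau^{(q)}$ repeatedly to $u^0=\Pi u(0)$. If $\tau$, $h$ and $1/L$ are small enough, with no relation among them, then*

$$\max_{n\tau\le T}\|u^n-\Pi T_{-g^n}u(n\tau)\|_1\le C(\tau^q+h^p+L^{-b}).$$

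The proofs rest on four lemmas. The first compares a step with a smooth approximate step.

**Lemma 1.** *Let $(u,m)\in\Omega_K$ solve (9). Let $(\tilde u,\tilde m)\in\Omega_K$, with $\|\tilde m\|_2\le K$ and $\tilde v=2\tilde m-\tilde u$, satisfy*

$$\tilde v-\tilde u=\tau\big(-iH_h\tilde m+f(\tilde u,\tilde m)+d\big).$$

*If $|\tau|$ is below a threshold depending only on $K$, then*

$$\|v-\tilde v\|_1\le(1+C|\tau|)\|u-\tilde u\|_1+C|\tau|\|d\|_1,\qquad|\zeta-\tilde\zeta|\le C\big(\|u-\tilde u\|_1+|\tau|\|d\|_1\big).$$

*Proof.* Put $X=\|u-\tilde u\|_1$ and $Y=\|v-\tilde v\|_1$. Subtract the two equations and write

$$\zeta\cdot Z-\tilde\zeta\cdot\tilde Z=\zeta\cdot A^h(m-\tilde m)+(\zeta-\tilde\zeta)\cdot A^h\tilde m.$$

Take the product $\langle\cdot,\cdot\rangle_1$ with $m-\tilde m$. The skew terms $iH_h(m-\tilde m)$ and $\zeta\cdot A^h(m-\tilde m)$ drop out. By fact 2 and the bound on $\|\tilde m\|_2$, the other terms have norm at most $C(X+Y)+\|d\|_1$. Hence

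$$Y^2-X^2\le C|\tau|(X+Y+\|d\|_1)(X+Y).$$

Division by $X+Y$ gives the first estimate, and fact 2 gives the second. ∎

**Lemma 2.** *Let $\varrho(x)=e^{-bx}$ or $(1+x)^{-b}$, and let $\eta=h^p+\varrho(L)$ be small. Let $\mathcal K$ be a compact set of nonzero Schwartz functions on which $|\partial^j\psi(x)|\le C_j\varrho(|x|)/(1+x^2)$ for every $j$. The following hold uniformly for $g\in\mathbb R^2$, $\psi\in T_g\mathcal K$ and $U=\Pi\psi$. The function $U$ and its derivatives with respect to $g$ are bounded in each $\|\cdot\|_s$. Moreover, $U$ is $K$-regular for a fixed $K$, and*

$$\|A_k^hU-\Pi A_k\psi\|_1+\|E_h'(U)-\Pi E'(\psi)\|_1+|\mu(U,U)|\le C\eta. \tag{12}$$

*Proof.* All the discrete operations commute with phase rotations and with shifts by $h$. So one may assume $\theta=0$ and $0\le y<h$. The decay bounds persist under derivatives, products and such translations, and they imply the bounds in $\|\cdot\|_s$.

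Differences commute with periodization, so Taylor's formula bounds the linear terms of (12) by $Ch^p$. On $[-L,L]$, periodization changes a function with this decay, and each of its derivatives, by $O(\varrho(L)/L^2)$. Thus $\|\nabla F(U)-\Pi\nabla F(\psi)\|_1\le C\varrho(L)$. For two functions with this decay, the same observation and the Euler-Maclaurin formula give

$$\langle\Pi\psi,\Pi\chi\rangle=\langle\psi,\chi\rangle+O(\eta). \tag{13}$$

For a unit vector $a\in\mathbb R^2$, let $\chi=a\cdot A\psi$. The equation $a\cdot A\psi=0$ has no nonzero solution in $L^2$, so $\|\chi\|_{L^2}$ is bounded below by compactness. Now

$$C\|a\cdot A^hU\|_{-1}\ge\langle a\cdot A^hU,\Pi\chi\rangle=\|\chi\|^2_{L^2}+O(\eta).$$

Since $a^{\mathsf T}\mathcal M(U)a=\|a\cdot A^hU\|_{-1}^2$, regularity follows. Finally, $\langle\nabla F(\psi),A_k\psi\rangle=0$ by the invariance of $\int F$. Then (8) and (13) give $\mu(U,U)=O(\eta)$. ∎

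In the next two lemmas $\varphi$ is a coercive soliton and $\mathcal K=\{\varphi\}$. Since $E'(\varphi)=i\lambda\cdot A\varphi$, formulas (8) and (12) yield

$$\|S_h'(\Phi_g)\|_1+|\zeta(\Phi_g,\Phi_g)-\lambda|+\|-iH_h\Phi_g+f(\Phi_g,\Phi_g)\|_1\le C\eta. \tag{14}$$

**Lemma 3.** *There are $c_1,K_1>0$ such that, for small $\eta$, all $g$ and all grid functions $e$,*

$$\langle S_h''(\Phi_g)e,e\rangle+K_1\sum_k\big(\langle e,A_k^h\Phi_g\rangle^2+\langle e,iA_k^h\Phi_g\rangle^2\big)\ge c_1\|e\|_1^2.$$

*Proof.* Let $\mathfrak q$ and $\mathfrak q_h$ be the quadratic forms of $H-i\lambda\cdot A$ and $H_h-i\lambda\cdot A^h$. When a test function is translated to infinity, its four products in (3) and its potential term tend to zero. Hence $\mathfrak q\ge c_0\|\cdot\|_{H^1}^2$, and in particular every $\alpha_j$ is negative. The symbols of $\mathfrak q_h$ converge locally uniformly to those of $\mathfrak q$ and are at least $\xi^2/C-C$. Thus $\mathfrak q_h\ge\|\cdot\|_1^2/C$ for small $h$.

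Suppose the lemma fails. Then there are grids with $h\to0$ and $L\to\infty$, parameters $g_n$, and functions $e_n$ with $\|e_n\|_1=1$, such that the four products tend to zero and

$$\limsup\,\langle S_h''(\Phi_{g_n})e_n,e_n\rangle\le0.$$

By the grid symmetries one may assume $g_n\to0$. The piecewise linear interpolants of $e_n$ are bounded in $H^1(-L,L)$. Along a subsequence they converge locally uniformly to some $e\in H^1(\mathbb R)$. By dominated convergence, $e$ is orthogonal to $A_k\varphi$ and $iA_k\varphi$, and

$$\langle F''(\Phi_{g_n})e_n,e_n\rangle\to\langle F''(\varphi)e,e\rangle.$$

For $\chi\in C_c^\infty$, positivity gives

$$\mathfrak q_h(e_n)\ge2\mathfrak q_h(e_n,\Pi\chi)-\mathfrak q_h(\Pi\chi)\to2\mathfrak q(e,\chi)-\mathfrak q(\chi).$$

Letting $\chi\to e$ in $H^1$ shows that $\liminf\mathfrak q_h(e_n)\ge\mathfrak q(e)$. Therefore $\langle S''(\varphi)e,e\rangle\le0$, and (3) forces $e=0$. The potential terms then tend to zero, so $\mathfrak q_h(e_n)\to0$. This contradicts $\|e_n\|_1=1$. ∎

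Define $\operatorname{dist}(u)=\min_g\|u-\Phi_g\|_1$ and

$$V(u)=S_h(u)-S_h(\Phi_0)+K_1|Q_h(u)-Q_h(\Phi_0)|^2.$$

By Proposition 2, the scheme conserves $V$.

**Lemma 4.** *There are $\varepsilon_1,c_2>0$ such that, for small $\eta$ and $\operatorname{dist}(u)\le\varepsilon_1$,*

$$c_2\operatorname{dist}(u)^2-C\eta^2\le V(u)\le C\big(\operatorname{dist}(u)^2+\eta^2\big).$$

*Proof.* The functions $S_h(\Phi_g)$ and $Q_{h,k}(\Phi_g)$ do not depend on $\theta$ and are $h$-periodic in $y$. Their $y$-derivatives are bounded by Lemma 2, and each derivative vanishes somewhere in every period. Integrating $2p$ times shows that these functions oscillate by at most $Ch^{2p}\le C\eta^2$.

For $u=\Phi_g+e$ with $\|e\|_1\le1$, Taylor's formula and (14) therefore give

$$S_h(u)-S_h(\Phi_0)=\tfrac12\langle S_h''(\Phi_g)e,e\rangle+O(\eta\|e\|_1+\|e\|_1^3+\eta^2),$$

$$Q_{h,k}(u)-Q_{h,k}(\Phi_0)=\langle iA_k^h\Phi_g,e\rangle+O(\|e\|_1^2+\eta^2).$$

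The upper bound follows by taking a point $\Phi_{g'}$ that realizes $\operatorname{dist}(u)$.

For the lower bound, choose $g$ to minimize $\|u-\Phi_g\|_0$. Then $e\perp\Pi A_kT_g\varphi$, so $|\langle e,A_k^h\Phi_g\rangle|\le C\eta\|e\|_1$ by (12). Also $\|\Phi_g-\Phi_{g'}\|_0\le2\operatorname{dist}(u)$. The inequality $\|z\|_1^2\le\|z\|_0\|z\|_2$ then gives $\|e\|_1\le C\varepsilon_1^{1/2}$. The two expansions and Lemma 3 yield

$$V(u)\ge\tfrac{c_1}2\|e\|_1^2-C(\eta\|e\|_1+\|e\|_1^3+\eta^2)\ge\tfrac{c_1}4\|e\|_1^2-C\eta^2$$

when $\varepsilon_1$ is small. Finally, $\|e\|_1\ge\operatorname{dist}(u)$. ∎

*Proof of Theorem 1.* By Lemma 2 and fact 1, after decreasing $\varepsilon_1$, all $u$ with $\operatorname{dist}(u)\le\varepsilon_1$ are $K$-regular for one fixed $K$. Proposition 3 and Lemma 1 then determine $\tau_0$.

By (14), Lemma 1 applies with $\tilde u=\tilde m=\Phi_g$ and $\|d\|_1\le C\eta$. So whenever $\operatorname{dist}(u^n)\le\varepsilon_1$, the next step exists and, for every $g$,

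$$\|u^{n+1}-\Phi_g\|_1\le(1+C|\tau^n|)\|u^n-\Phi_g\|_1+C|\tau^n|\eta, \tag{15}$$

$$|\zeta^n-\lambda|\le C(\|u^n-\Phi_g\|_1+\eta). \tag{16}$$

(a) Suppose that $u^0,\dots,u^n$ exist and $\operatorname{dist}(u^n)\le\varepsilon_1$. Since $V(u^n)=V(u^0)$, Lemma 4 improves this to $\operatorname{dist}(u^n)\le C(\varepsilon+\eta)$, with $C$ independent of $n$. If $\varepsilon_0$ is small, (15) then gives $\operatorname{dist}(u^{n+1})\le\varepsilon_1$. Induction and (16) prove (a).

(b) Divide the first $n$ steps into at most $1+\bar t_n$ consecutive blocks, each with $\sum|\tau^j|\le2$. In each block, fix the $g$ that realizes the distance of its first iterate. By (a) and repeated use of (15), all iterates of the block lie within $C(\varepsilon+\eta)$ of this $\Phi_g$. Adding over the blocks, and summing the bound on $\zeta^j-\lambda$, gives

$$\|u^n-\Phi_0\|_1+|g^n-t_n\lambda|\le C(1+\bar t_n)(\varepsilon+\eta).$$

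Now $T_{-g^n}u(t_n)=T_{t_n\lambda-g^n}\varphi$. The map $g\mapsto\Phi_g$ is Lipschitz in $\|\cdot\|_1$, and $g\mapsto T_g\varphi$ is Lipschitz in the maximum norm. Moreover, $|(\Phi_0)_j-\varphi(x_j)|\le C\eta$ for $|x_j|\le L$. Both estimates in (b) follow.

(c) Let $\Phi^*$ minimize $V$ on the compact set $\{\operatorname{dist}\le\varepsilon_1\}$. Since $V(\Phi^*)\le V(\Phi_0)=0$, Lemma 4 gives $\operatorname{dist}(\Phi^*)\le C\eta$. The minimum is therefore interior, and $V'(\Phi^*)=0$ reads

$$E_h'(\Phi^*)=i\lambda^*\cdot A^h\Phi^*,\qquad\lambda^*=\lambda-2K_1\big(Q_h(\Phi^*)-Q_h(\Phi_0)\big)=\lambda+O(\eta).$$

Hence $u=v=\Phi^*$, $\zeta=\lambda^*$ and $\mu=0$ solve (6)-(7) for every $\tau$. The iteration started at $m=\Phi^*$ remains there. ∎

*Proof of Theorem 2.* Apply Lemma 2 with $\mathcal K=\{u(t):0\le t\le T\}$ and $\varrho(x)=(1+x)^{-b}$. Conservation of power ensures that $0\notin\mathcal K$. Fix $n$ and put

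$$\psi(t)=T_{-g^n}u(n\tau+t),\qquad U=\Pi\psi(0),\qquad s=2q+3.$$

*Derivatives of the numerical step.* Start the composition at $U$. The claim is that every intermediate value and midpoint $z(\tau)$ satisfies

$$\|\partial_\tau^jz\|_{s-2j}\le C,\qquad0\le j\le q+1. \tag{17}$$

Assume this for the input $z$ of a substep. Then $\|z-U\|_1\le C\tau$, so $z$ is regular. The constant factor in the length of the substep is harmless and is omitted.

By (10) and fact 3, the iteration preserves the ball $\|m\|_s\le\|z\|_s+1$ for small $\tau$. This is the case $j=0$. The implicit function theorem shows that $m$ is smooth in $\tau$, and differentiation gives

$$\partial_\tau^jm=R\Big(\partial_\tau^jz+\frac j2\partial_\tau^{j-1}(-iH_hm+f)+\frac\tau2\partial_\tau^jf\Big).$$

By induction on $j$, the first two terms are bounded in $\|\cdot\|_{s-2j}$. Also, $\partial_\tau^jf$ equals $\partial_mf\,\partial_\tau^jm$ plus terms bounded in $\|\cdot\|_{s-2j-1}$. Thus (10) yields

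$$\|\partial_\tau^jm\|_{s-2j}\le C+C\tau^{1/2}\|\partial_\tau^jm\|_{s-2j}.$$

This proves (17) for $m$ and for the output $2m-z$. By fact 2, the first $q+1$ derivatives of the frame increment are bounded too.

*Time error.* Consider the ordinary differential system

$$z'=-iH_hz+f(z,z),\qquad\gamma'=\zeta(z,z),\qquad z(0)=U,\quad\gamma(0)=0. \tag{18}$$

The skew terms drop out of $\frac d{dt}\|z\|_s^2$. Hence $\|z\|_s\le C$, and $z$ stays regular, on a time interval independent of the grid. Differentiating (18) then gives the bounds (17) for $z$, and bounded derivatives for $\gamma$.

The step (6)-(7) is consistent with (18) and is invariant under $(u,v,\tau)\mapsto(v,u,-\tau)$. For a smooth ordinary differential system, (11) turns a symmetric method of order $q$ into a symmetric method of order $q+2$ (HAIRER; LUBICH; WANNER, 2006, Section II.4). On each fixed grid, $\Psi_\tau^{(q)}(U,0)$ and $(z(\tau),\gamma(\tau))$ therefore have the same Taylor polynomial of degree $q$. By the derivative bounds, they differ by at most $C\tau^{q+1}$ in $\|\cdot\|_1$ and in the frame, uniformly in the grid.

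*Space error.* By Lemma 2, the function $\hat z(t)=\Pi T_{-\gamma(t)}\psi(t)$ satisfies

$$\hat z'=-iE_h'(\hat z)-\gamma'\cdot A^h\hat z+O(\eta)$$

in $\|\cdot\|_1$. The function $z$ satisfies the same equation, with remainder $i\mu(z,z)\cdot BA^hz$. By (12) and fact 2, $|\mu(z,z)|\le C(\eta+\|z-\hat z\|_1)$. The skew terms again drop out, and Gronwall's inequality gives $\|z(\tau)-\hat z(\tau)\|_1\le C\tau\eta$.

*Accumulation.* Let $e_n=\|u^n-U\|_1$. While $e_n$ is small, Proposition 3 and Lemma 1, with $d=0$, apply to each substep. The results obtained from $u^n$ and from $U$ then differ by at most $(1+C\tau)e_n$, and their frame increments by at most $C\tau e_n$. Since $g\mapsto\Pi T_g\psi(\tau)$ is Lipschitz,

$$e_{n+1}\le(1+C\tau)e_n+C\tau(\tau^q+\eta).$$

As $e_0=0$, induction keeps $e_n$ small and gives the stated bound. ∎

## 5 Conclusions

The scheme (6)-(7) uses central differences and conserves power, momentum and energy. Its iteration converges at a rate independent of the mesh, and its compositions reach any even order without a CFL condition. Every coercive soliton remains stable for all times.

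The time step does not have to be reduced to improve the accuracy of a soliton. By Theorem 1, an error $\epsilon$ up to a time $T\geq1$ is achieved with $O(T)$ steps and $O\big((T/\epsilon)^{1/p}\log(T/\epsilon)\big)$ nodes, however far the pulse travels.

The results are analytical, and no simulations are reported. They assume that (9) is solved exactly at each step, and the thresholds $\tau_0$ and $\varepsilon_0$ have not been evaluated. The following questions remain:

1. bounds for all times for several solitons of different velocities, which Theorem 2 covers only on bounded intervals;
2. solitons that do not satisfy (3);
3. fibers with losses or splices, where the conservation laws become balance laws.
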